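\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary bound on the control cost\\ of a linear KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krieger and Xiang showed that the constant in Rosier's observability inequality for the linearized KdV equation can be computed effectively. We give a short proof of their theorem, with constants in closed form. It uses Plancherel's theorem in time and one sine series in space, and it treats critical and non-critical lengths together.
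\end{abstract}

\section{Introduction}

This note is concerned with the cost of controlling the system
\[
u_t+u_x+u_{xxx}=0,\qquad u(t,0)=u(t,L)=0,\qquad u_x(t,L)=h(t)
\]
by means of $h$. We give a new proof of the main theorem of Krieger and Xiang \cite{KX}, in the following explicit form.

\begin{theorem}\label{thm}
For $L>0$ put
\begin{equation}\label{constants}
\rho=\frac L\pi,\qquad d=\min\big\{1,\ \dist(L,\cN\setminus\{L\})\big\},\qquad K=\frac{700\,(1+\rho^2)}{d}.
\end{equation}
If $T\geq T_0:=7K\rho^3$, then the solution of
\begin{equation}\label{kdv}
u_t+u_x+u_{xxx}=0,\quad u(t,0)=u(t,L)=u_x(t,L)=0,\quad u(0,\cdot)=u_0
\end{equation}
obeys
\begin{equation}\label{obs}
\int_0^T|u_x(t,0)|^2\,dt\geq\frac1K\,\|u_0\|^2_{L^2(0,L)}
\end{equation}
for every $u_0\in L^2(0,L)$ when $L\notin\cN$, and for every $u_0\in H$ when $L\in\cN$.
\end{theorem}

\noindent In this statement $\cN$ is Rosier's set of critical lengths,
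\[
\cN=\{L_{k,l}:\ k,l\in\N^*\},\qquad L_{k,l}=2\pi\sqrt{\frac{k^2+kl+l^2}{3}}.
\]
Only the pairs with $k,l\leq L+1$ can affect $d$, so $d$ is the least of finitely many explicit positive numbers. Functions are complex valued, which includes the real case. For $L\in\cN$, the uncontrollable subspace $M$ is, as usual \cite{Rosier,CC,NX}, the span of the solutions of
\begin{equation}\label{M}
\varphi'''+\varphi'+i\tau\varphi=0,\quad \varphi(0)=\varphi(L)=\varphi'(0)=\varphi'(L)=0,\quad \tau\in\R,
\end{equation}
and the controllable subspace is $H=M^\perp$. For $L\notin\cN$ we set $M=\{0\}$ and $H=L^2(0,L)$, so that the two cases of the theorem become one.

By the Hilbert uniqueness method \cite{Coron}, an inequality such as \eqref{obs} amounts to a bound on the cost of exact controls. It also gives exponential decay on $H$, and it is the linear input in the study of the nonlinear equation at critical lengths, see for instance \cite{CC}. Rosier \cite{Rosier} obtained it for all $T>0$ by compactness, hence with an unspecified constant.

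We know of two constructive approaches. Krieger and Xiang \cite{KX} turn a solution with small boundary flux into an approximate eigenfunction, by means of smoothing estimates up to $H^6$, a covering of a ball of $H^3$ and an iterated Gram--Schmidt procedure. They then exclude such a function by locating the zeros of a perturbed entire function. More recently, Niu and Xiang \cite{NX} combined the moment method, the Lebeau--Robbiano strategy and a detailed spectral analysis of an auxiliary skew-adjoint operator. Their work goes beyond Theorem \ref{thm}: it covers short times and describes the limit in which $L$ tends to a critical length.

\medskip

We keep from \cite{KX} the division into a stationary statement and a passage to the evolution, but both parts become direct estimates. It is convenient to rescale first. The function $u(\rho^3t,\rho x)$ solves
\[
u_t=Au,\qquad Av:=-v'''-\rho^2v',
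\]
on the interval $(0,\pi)$, with
\[
D(A)=\{v\in H^3(0,\pi):\ v(0)=v(\pi)=v'(\pi)=0\}.
\]
This change of variables divides the time $T$ by $\rho^3$ and both sides of \eqref{obs} by $\rho$. It carries the solutions of \eqref{M} to the functions $\varphi\in D(A)$ with $\varphi'(0)=0$ and $A\varphi=i\tau\varphi$ for some $\tau\in\R$. In Sections \ref{sec2} and \ref{sec3} and in the next two propositions we work on $(0,\pi)$. We keep the letters $M$ and $H$, write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(0,\pi)$, and let $S(t)$ be the semigroup generated by $A$.

\begin{prop}\label{prop1}
Let $K$ be given by \eqref{constants}. For all $v\in D(A)$ and $\tau\in\R$,
\begin{equation}\label{res}
\dist(v,M)\leq K\big(\|(i\tau-A)v\|+|v'(0)|\big).
\end{equation}
\end{prop}

\begin{prop}\label{prop2}
Suppose that \eqref{res} holds for all $v\in D(A)$ and $\tau\in\R$ with some constant $K\geq40$. Then, for $u_0\in H$ and $u(t)=S(t)u_0$,
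\[
\int_0^{7K}|u_x(t,0)|^2\,dt\geq\frac1K\,\|u_0\|^2 .
\]
\end{prop}

Theorem \ref{thm} follows by undoing the scaling, since the left side of \eqref{obs} is nondecreasing in $T$.

\begin{remark}
The proof of Proposition \ref{prop2} is the time cut-off argument of Burq and Zworski \cite{BZ} and Miller \cite[Theorem 5.1]{Miller}; see Wei \cite{Wei} for a related estimate for contraction semigroups. In place of the unitarity assumed in \cite{Miller}, we use that the norm is almost conserved when the flux is small, as is also done in \cite{KX}. The link between $\cN$ and the roots of a cubic is due to Rosier \cite{Rosier}. Our contribution is the proof of Proposition \ref{prop1}. Dividing out one real root of that cubic leaves a Dirichlet problem of second order, in which at most one mode is resonant. High frequencies and multiple roots then need no separate treatment. Reduction of order is classical, but we are not aware of an earlier use of it for this purpose.
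\end{remark}

\section{Basic properties of $S(t)$}\label{sec2}

The only fact about the equation that we quote is that $A$ generates a strongly continuous contraction semigroup on $L^2$ \cite[Proposition 3.1]{Rosier}. In particular, for $u_0\in D(A)$ the solution $u(t)=S(t)u_0$ is $C^1$ with values in $L^2$, and continuous with values in $D(A)$ for the $H^3$ norm.

Integration by parts gives
\begin{equation}\label{green}
\langle Av,w\rangle+\langle v,Aw\rangle=-v'(0)\overline{w'(0)},\qquad v,w\in D(A).
\end{equation}
Taking $v=w=u(t)$, we find
\begin{equation}\label{energy}
\|u(t)\|^2=\|u_0\|^2-\int_0^t|u_x(s,0)|^2\,ds .
\end{equation}
Hence $u_0\mapsto u_x(\cdot,0)$ extends to a bounded map from $L^2(0,\pi)$ to $L^2(0,\infty)$. This defines the flux for general data.

\begin{lemma}\label{lem}
The space $H$ is invariant under $S(t)$, and $D(A)\cap H$ is dense in $H$.
\end{lemma}

\begin{proof}
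Let $A\varphi=i\tau\varphi$ with $\tau\in\R$ and $\varphi'(0)=0$. For $u_0\in D(A)$, \eqref{green} gives $\frac{d}{dt}\langle u,\varphi\rangle=i\tau\langle u,\varphi\rangle$. Thus $\langle S(t)u_0,\varphi\rangle=e^{i\tau t}\langle u_0,\varphi\rangle$, and by density this holds for all $u_0\in L^2$. So $H$ is invariant. If $u_0\in H$, the averages $\frac1t\int_0^tS(s)u_0\,ds$ lie in $D(A)\cap H$ and tend to $u_0$ as $t\to0$.
\end{proof}

\section{Proofs of Propositions \ref{prop1} and \ref{prop2}}\label{sec3}

We begin with the stationary estimate. The plan is to show that either $v$ is small, or it is close to a multiple of one explicit function attached to a pair $(k,l)$. That multiple is in turn small unless $L=L_{k,l}$.

\begin{proof}[Proof of Proposition \ref{prop1}]
Set $f=(i\tau-A)v$ and $\eps=\|f\|+|v'(0)|$. Since $M$ is stable under complex conjugation, we may assume that $\tau\geq0$. Then there is a real $\xi\geq\rho$ with $\xi^3-\rho^2\xi=\tau$.

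\medskip
\noindent\textbf{Step 1}: reduction to second order. Put
\[
z=e^{i\xi x/2}(v'-i\xi v),\qquad \kappa=\rho^2-\tfrac34\xi^2,\qquad \sigma=\tfrac32\xi .
\]
Differentiating twice, we obtain the identity
\begin{equation}\label{factor}
z''+\kappa z=e^{i\xi x/2}\big(v'''+\rho^2v'+i(\xi^3-\rho^2\xi)v\big),
\end{equation}
which is valid for any real $\xi$ and any $v\in H^3$. Here its right side is $e^{i\xi x/2}f$. The boundary conditions on $v$ give $z(0)=v'(0)$, $z(\pi)=0$ and
\begin{equation}\label{recover}
v(x)=\int_0^xe^{i\sigma(2x/3-y)}z(y)\,dy .
\end{equation}

\medskip
\noindent\textbf{Step 2}: only one sine mode matters. Let $e_j=\sqrt{2/\pi}\,\sin jx$ and $z_j=\langle z,e_j\rangle$ for $j\geq1$. Testing \eqref{factor} against $e_j$ yields
\[
(\kappa-j^2)z_j=\langle e^{i\xi x/2}f,e_j\rangle-\sqrt{2/\pi}\;j\,v'(0),
\]
and the right side has modulus at most $j\eps$. Let $\mu=\sqrt{\max\{\kappa,0\}}$. Whatever the sign of $\kappa$, we have $|\kappa-j^2|\geq j|j-\mu|$. Therefore
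\begin{equation}\label{modes}
|j-\mu|\,|z_j|\leq\eps\qquad\text{for all } j\geq1 .
\end{equation}
Choose an integer $l\geq0$ with $|l-\mu|\leq\frac12$. Write $z=a\sin lx+r$, where $a=\sqrt{2/\pi}\,z_l$ if $l\geq1$ and $a=0$ if $l=0$. By Parseval's identity and \eqref{modes},
\[
\|r\|^2=\sum_{j\geq1,\ j\neq l}|z_j|^2\leq2\eps^2\sum_{p\geq1}\frac1{(p-\frac12)^2}=\pi^2\eps^2 ,
\]
so that $\|r\|_{L^1}\leq\pi^{3/2}\eps\leq6\eps$. Now \eqref{recover} shows that
\begin{equation}\label{profile}
\|v-a\psi_\sigma\|_{L^\infty}\leq6\eps,\qquad\text{where}\quad
\psi_s(x):=\int_0^xe^{is(2x/3-y)}\sin ly\,dy .
\end{equation}
If $l=0$, then $\|v\|\leq6\sqrt\pi\,\eps\leq K\eps$ and we are done.

\medskip
\noindent\textbf{Step 3}: the condition $v(\pi)=0$. From now on $l\geq1$. Then $\mu\geq\frac12$ and $\kappa=\mu^2$, that is,
\begin{equation}\label{ellipse}
3\rho^2=\sigma^2+3\mu^2 .
\end{equation}
Together with $\xi\geq\rho$, this gives
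\[
1\leq2\mu\leq\rho,\qquad 3\mu\leq\sigma\leq\sqrt3\,\rho .
\]
In particular $\sigma-l\geq2\mu-\frac12\geq\frac12$. We can thus choose an integer $k\geq1$ such that $m:=2k+l$ satisfies $|\sigma-m|\leq\frac32$. For $s>l$, direct integration gives
\begin{equation}\label{end}
|\psi_s(\pi)|=\frac{l\,\big|1-(-1)^le^{-i\pi s}\big|}{s^2-l^2}=\frac{2l\,\big|\sin\frac\pi2(s-m)\big|}{s^2-l^2}.
\end{equation}
By concavity, $|\sin\frac{\pi t}2|\geq\frac{\sqrt2}3|t|$ for $|t|\leq\frac32$. Hence
\[
|\psi_\sigma(\pi)|\geq\frac{2\sqrt2}{9\rho^2}\,|\sigma-m|\geq\frac{3}{10\rho^2}\,|\sigma-m| .
\]
On the other hand $|a\psi_\sigma(\pi)|\leq6\eps$, by \eqref{profile} and $v(\pi)=0$. Recalling also \eqref{modes} with $j=l$, we have
\begin{equation}\label{two}
|a|\,|\sigma-m|\leq20\rho^2\eps,\qquad |a|\,|\mu-l|\leq\eps .
\end{equation}

\medskip
\noindent\textbf{Step 4}: the critical lengths appear. By the definition of $L_{k,l}$,
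\begin{equation}\label{lattice}
3\,(L_{k,l}/\pi)^2=4(k^2+kl+l^2)=m^2+3l^2 .
\end{equation}
Subtract this from \eqref{ellipse}. Since $\sigma+m\leq2\sqrt3\,\rho+\frac32\leq5\rho$ and $\mu+l\leq\frac32\rho$, we get
\[
\frac{3\rho}{\pi}\,|L-L_{k,l}|\leq\big|3\rho^2-3(L_{k,l}/\pi)^2\big|\leq5\rho\,|\sigma-m|+\tfrac92\rho\,|\mu-l| .
\]
Multiplying by $|a|$ and using \eqref{two} and $\rho\geq1$, we conclude that
\[
|a|\,|L-L_{k,l}|\leq35\pi\rho^2\eps\leq110\rho^2\eps .
\]

\emph{Suppose that $L\neq L_{k,l}$}, as is always the case when $L\notin\cN$. Then $|a|\leq110\rho^2\eps/d$. As $|\psi_\sigma|\leq\pi$, \eqref{profile} gives
\[
\|v\|_{L^\infty}\leq(6+350\rho^2/d)\,\eps .
\]

\emph{Suppose that $L=L_{k,l}$}. We claim that $\psi_m\in M$. Apply Step 1 to $\psi_m$ in place of $v$, with $2m/3$ in place of $\xi$. Then $z$ becomes $\sin lx$, and $\kappa$ becomes $\rho^2-m^2/3$, which equals $l^2$ by \eqref{lattice}. The left side of \eqref{factor} vanishes, so $A\psi_m=i\tau_0\psi_m$ for a real $\tau_0$. Moreover $\psi_m(0)=0$, and $\psi_m(\pi)=0$ by \eqref{end}. Since $\sin lx$ vanishes at both ends, so does $\psi_m'$. This proves the claim. Finally $|\partial_s\psi_s|\leq\frac23\pi^2\leq7$, so \eqref{profile} and \eqref{two} give
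\[
\|v-a\psi_m\|_{L^\infty}\leq6\eps+7|a|\,|\sigma-m|\leq(6+140\rho^2)\,\eps .
\]

In both cases $v$ is within $K\eps/2$ of an element of $M$ in the uniform norm. Since $\sqrt\pi<2$, \eqref{res} follows.
\end{proof}

It remains to pass from the stationary estimate to the flow.

\begin{proof}[Proof of Proposition \ref{prop2}]
By Lemma \ref{lem} and the continuity of the flux, we may assume that $u_0\in D(A)\cap H$ and $\|u_0\|=1$. Put
\[
T=7K,\qquad E=\int_0^T|u_x(t,0)|^2\,dt,\qquad \chi(t)=\sin\frac{\pi t}T .
\]
By \eqref{energy}, $1-E\leq\|u(t)\|^2\leq1$ on $[0,T]$. For $\tau\in\R$ define
\[
v_\tau=\int_0^Te^{-i\tau t}\chi(t)u(t)\,dt .
\]
This integral converges in $H^3$. By Lemma \ref{lem} it belongs to $D(A)\cap H$, so that $\dist(v_\tau,M)=\|v_\tau\|$. Using $Au=u_t$ and $\chi(0)=\chi(T)=0$, we find
\[
(i\tau-A)v_\tau=\int_0^Te^{-i\tau t}\chi'(t)u(t)\,dt,\qquad
v_\tau'(0)=\int_0^Te^{-i\tau t}\chi(t)u_x(t,0)\,dt .
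\]
Apply \eqref{res} to $v_\tau$, square, and integrate over $\tau\in\R$. By Plancherel's theorem,
\[
\int_0^T\chi^2\|u\|^2\,dt\leq2K^2\int_0^T\Big(\chi'^2\|u\|^2+\chi^2|u_x(t,0)|^2\Big)\,dt .
\]
Consequently
\[
\frac T2(1-E)\leq2K^2\Big(\frac{\pi^2}{2T}+E\Big).
\]
With $T=7K$ this reads $(2K+\frac72)E\geq\frac72-\frac{\pi^2}7$, and the right side exceeds $2.09$. For $K\geq40$ we have $2K+\frac72\leq2.09K$, whence $E\geq1/K$.
\end{proof}

\section{More on the critical lengths}

The proof of Theorem \ref{thm} is complete. We return to the interval $(0,L)$ and add two complements for $L\in\cN$.

First, the proof of Proposition \ref{prop1} with $\eps=0$ shows that every solution of \eqref{M} is, up to scaling and conjugation, a multiple of the function $\psi_{2k+l}$ attached to a pair with $L_{k,l}=L$. This recovers Rosier's result that $M$ has finite dimension, so that $L^2=H\oplus M$. Data in $M$ produce no flux. By Theorem \ref{thm} they are the only such data, and $H$ cannot be enlarged in \eqref{obs}.

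Second, the constants are polynomial in $L$ along $\cN$.

\begin{cor}
If $L\in\cN$ and $T\geq4L^6$, then every solution of \eqref{kdv} with $u_0\in L^2(0,L)$ satisfies
\[
\int_0^T|u_x(t,0)|^2\,dt\geq\frac{\dist(u_0,M)^2}{15L^3}.
\]
\end{cor}

\begin{proof}
The squares of two distinct critical lengths differ by at least $4\pi^2/3$. As $L\geq2\pi$, it follows that $d\geq\min\{1,4\pi^2/(6L+3)\}\geq6/L$. Hence $K\leq15L^3$ and $T_0\leq4L^6$. Now apply Theorem \ref{thm} to the projection of $u_0$ on $H$, which has the same flux as $u_0$.
\end{proof}

\section{Comments and questions}

\noindent$\bullet$ \textbf{Decay near a critical length}\\
By \eqref{obs}, the energy identity and the invariance of $H$, the energy of a solution in $H$ is multiplied by at most $1-1/K$ over each time interval of length $T_0$. Therefore
\[
\|u(t)\|_{L^2(0,L)}^2\leq2\exp\Big(-\frac{t}{7K^2\rho^3}\Big)\|u_0\|^2_{L^2(0,L)},\qquad u_0\in H .
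\]
As a non-critical $L$ tends to $L_0\in\cN$, this rate has order $|L-L_0|^2$. That order was found, and shown to be optimal, by Niu and Xiang \cite[Theorem 1.1]{NX}.

\medskip
\noindent$\bullet$ \textbf{Short times}\\
Like the theorem of \cite{KX}, Theorem \ref{thm} requires $T\geq T_0(L)$, and our $T_0$ grows like $1/d$ near a critical length. For quantitative bounds at arbitrary times we refer to \cite{NX}. It would be interesting to know whether \eqref{factor} also leads to a short proof of those.

\medskip
\noindent$\bullet$ \textbf{Long intervals}\\
We have not tried to optimize the numerical factors or the powers of $L$. What is the best decay rate on $H$ as $L\to\infty$ along $\cN$?

\end{document}
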